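# The exact trade-off curve for word overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma(\alpha,n)$ be the largest density of a set of words of length $n$ that does not overlap a set of density $\alpha$. Zakharov proved that $\alpha\gamma(\alpha,n)\le n^n/(n+1)^{n+1}$. We determine $\gamma(\alpha,n)$ exactly, for every $\alpha\in(0,1)$, once $n$ exceeds an absolute constant. We deduce a uniform second-order asymptotic formula. For every $n\ge2$, we also determine $\gamma(\alpha,n)$ when $\alpha\le 1/(n+1)$ or $\alpha\ge (n/(n+1))^n$, and show that Zakharov's inequality is strict except at these two endpoints.

## 1. Introduction

Let $\Omega$ be a finite alphabet, let $n\ge2$, and let $\mu$ denote density. A pair $A,B\subseteq\Omega^n$ is *non-overlapping* if no nonempty suffix of a word of $A$, the whole word included, is a prefix of a word of $B$. For $0<\alpha<1$ put
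$$\gamma(\alpha,n)=\sup\{\mu(B):\ (A,B)\text{ non-overlapping},\ \mu(A)\ge\alpha\},$$
where the supremum is also over all finite alphabets. For $t\ge1$ put
$$c(t)=\max_{\rho>1}\frac{\rho-1}{\rho^{t+1}}=\frac{t^t}{(t+1)^{t+1}}=\frac{1+O(t^{-2})}{e\,(t+1/2)}.$$

### Previous results

The bound of Blackburn, Esfahani, Kreher and Stinson [2] for codes with restricted overlaps amounts to $\alpha\gamma(\alpha,n)\le1/(2n)$. The best bound I know of is Zakharov's [7]:
$$\alpha\,\gamma(\alpha,n)\le c(n)\le \frac1{en}. \tag{1}$$
Using the sets $A=\Omega^{n-k}\times S^k$, he showed that (1) is sharp up to a factor $1+o(1)$ when $1/n\ll\alpha\ll1$. He also noted the lower bounds $(1-\alpha)^n$ and $1-\alpha^{1/n}$, and the exact value for $n=2$.

For the related problem of a single non-overlapping code, Blackburn [1] recently found the sharp constant for fixed alphabets. Chee [3] found the exact optimum for fixed length and large alphabets. Neither paper determines $\gamma$.

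### New results

Let $0<x<1$ and $x\le p\le x^{1/n}$. Let $K$ be the least positive integer with $p^K\le x$. A *box* is a set
$$A=\Omega^{n-K}\times T\times S^{K-1},\qquad S\subseteq T\subseteq\Omega,\quad \mu(S)=p,\quad \mu(T)=x/p^{K-1}.$$
It has density $x$. By Lemma 5, the words that do not overlap it have density
$$g_n(x,p)=[z^n]\ \frac{1-pz}{1-z+(x-p^K)z^K+(p^K-px)z^{K+1}}.$$
Define
$$G_n(x)=\max_{x\le p\le x^{1/n}}g_n(x,p).$$

Our main theorem says that it is optimal to take the smaller of the two sets to be a box (reversed, if that set is $B$).

**Theorem 1.** There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$. The function $G_n$ has a unique fixed point $x_n\in(0,1)$, and it restricts to a decreasing bijection $(0,x_n]\to[x_n,1)$. Writing $G_n^{-1}$ for the inverse of this bijection,
$$\gamma(\alpha,n)=\begin{cases}G_n(\alpha),&0<\alpha\le x_n,\\ G_n^{-1}(\alpha),&x_n\le\alpha<1.\end{cases}$$

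**Theorem 2.** Uniformly for $\frac1{n+1}\le\alpha\le(\frac n{n+1})^n$, with $\xi=\min\{\alpha,\frac1{en\alpha}\}$,
$$\gamma(\alpha,n)=\frac1{en\alpha}\Big(1+\frac1{2n}-\xi+O(\xi^2\log^2n)\Big).$$
In particular, the supremum of the common density of two non-overlapping sets of equal size is
$$x_n=\frac1{\sqrt{en}}-\frac1{2en}+O(n^{-3/2}\log^2n).$$

**Theorem 3.** For every $n\ge2$,
$$\gamma(\alpha,n)=(1-\alpha)^n\ \text{ if }\alpha\le\tfrac1{n+1},\qquad \gamma(\alpha,n)=1-\alpha^{1/n}\ \text{ if }\alpha\ge\big(\tfrac n{n+1}\big)^n.$$
Equality holds in (1) only for $\alpha=\frac1{n+1}$ and $\alpha=(\frac n{n+1})^n$.

Thus for fixed $\alpha$, the limit of $n\gamma(\alpha,n)$ is $1/(e\alpha)$ if $\alpha\le1/e$. If $\alpha>1/e$, it is the strictly smaller number $\log(1/\alpha)$.

The constant $n_0$ comes from a compactness argument and is not computed. For $3\le n<n_0$, the exact value between the two ranges of Theorem 3 is not determined here.

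### Method and credit

We start from a factorization $(1-L)(1-R)\equiv1-z$. This is the generating function form of a bisection of a free monoid [5]. For non-overlapping codes it comes from [4, 6] and is central to [1, 3].

Evaluation at a positive root is used in [1, 3, 7], and truncation of the factorization is used in [1]. The equality case of Theorem 3 is an analogue of a result of Chee [3], who also combines compactness with an expansion around the expected optimum.

The new ingredients are a majorization lemma (§4), a stability theorem with a sharp moment bound (§5), and exact local optimality of boxes (§6).

## 2. Profiles and the proof of Theorem 3

Write $\gamma(\alpha)=\gamma(\alpha,n)$. Let $\mathcal F$ be the closure of the set of $(\alpha,\beta)\in[0,1]^2$ for which some non-overlapping pair has $\mu(A)\ge\alpha$ and $\mu(B)\ge\beta$. Reversing words shows that $\mathcal F$ is symmetric.

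A *profile* is a pair of positive nonincreasing sequences $(\alpha_j)_{j=0}^n$, $(\beta_j)_{j=0}^n$ with $\alpha_0=\beta_0=1$ and
$$\sum_{j=0}^m\alpha_j\beta_{m-j}=1\qquad(0\le m\le n). \tag{2}$$
Its *endpoint* is $(\alpha,\beta)=(\alpha_n,\beta_n)$. Swapping the two sequences gives another profile.

**Lemma 4.** We have $\gamma(\alpha)=\max\{\beta:(\alpha,\beta)\in\mathcal F\}$. The function $\gamma$ is a continuous, strictly decreasing involution of $(0,1)$. Every point $(\alpha,\gamma(\alpha))$ is the endpoint of a profile.

*Proof.* Take a non-overlapping pair $(A,B)$. After replacing each letter by several copies, we can add new letters forming any rational fraction $t\in(0,1)$ of the alphabet. Let $A'$ consist of the words whose longest suffix of old letters is empty or is a suffix of a word of $A$. Then $(A',B)$ is non-overlapping, with densities at least $t+(1-t)\mu(A)$ and $(1-t)^n\mu(B)$.

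Taking $t$ small proves the first assertion. By symmetry we also get
$$\gamma((1-t)^n\alpha)\ge t+(1-t)\gamma(\alpha).$$
Since $(1-\alpha)^n\le\gamma(\alpha)\le1-\alpha$, the function $\gamma$ maps $(0,1)$ to itself and is strictly decreasing. Symmetry of $\mathcal F$ then gives $\gamma(\gamma(\alpha))=\alpha$. A monotone bijection of an interval is continuous.

For the last assertion, consider words of length at most $n$. Let $\mathcal S$ be the set of nonempty suffixes of words of $A$. Let $\mathcal B$ be the set of words with no prefix in $\mathcal S$. Let $\mathcal A$ be the set of words with no nonempty suffix in $\mathcal B$.

Then $\mathcal A\supseteq A$ is suffix-closed, $\mathcal B\supseteq B$ is prefix-closed, and they share only the empty word. Hence a word has at most one factorization $uv$ with $u\in\mathcal A$ and $v\in\mathcal B$. Since $\mathcal S$ is closed under taking nonempty suffixes, $\mathcal B$ is closed under concatenation. So taking $v$ to be the longest suffix in $\mathcal B$ gives such a factorization.

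The densities of $\mathcal A$ and $\mathcal B$ in each length therefore satisfy (2) and are nonincreasing. Their parts of length $n$ are non-overlapping. By compactness, $(\alpha,\gamma(\alpha))$ is dominated coordinatewise by a profile endpoint lying in $\mathcal F$. Strict monotonicity of $\gamma$ forces equality. ∎

**Lemma 5.** We have
$$g_n(x,p)=[z^n]\Big((1-z)\sum_{j\ge0}\max(p^j,x)z^j\Big)^{-1}\le\gamma(x).$$

*Proof.* The identity follows by multiplying the sum by $(1-z)(1-pz)$. It shows that $g_n$ is continuous, so we may assume $x,p$ are rational and take a box $A$.

The suffixes of length $j$ of words of $A$ have density $\max(p^j,x)$. Since $S\subseteq T\subseteq\Omega$, the set of all suffixes is closed under concatenation, up to length $n$. So every word factors as a possibly empty suffix of a word of $A$, followed by a word of $\mathcal B$: take the first factor as long as possible. The factorization is unique, as above. Hence $\mathcal B\cap\Omega^n$ has density $g_n(x,p)$. ∎

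### Notation for a profile

Put
$$r_j=\alpha_{j-1}-\alpha_j,\quad \ell_j=\beta_{j-1}-\beta_j,\quad a_j=\alpha_j-\alpha,\quad b_j=\beta_j-\beta,$$
$$M=\sum_{j=0}^n a_j,\qquad J=\frac1M\sum_{j=0}^n(j+1)a_j,\qquad h=\frac1{\alpha\beta}\sum_{j=0}^n a_jb_{n-j}.$$
Let $\mathsf A,\mathsf B,R,L$ be the generating polynomials of $\alpha_j,\beta_j,r_j,\ell_j$, with $r_0=\ell_0=0$. Modulo $z^{n+1}$, equation (2) gives
$$1-R=(1-z)\mathsf A=1/\mathsf B,\qquad 1-L=(1-z)\mathsf B=1/\mathsf A. \tag{3}$$
Thus $\alpha_j$ is the sum of $\ell_{i_1}\cdots\ell_{i_k}$ over all compositions $j=i_1+\dots+i_k$. In particular,
$$\alpha_{i+j}\ge\alpha_i\alpha_j\qquad(i+j\le n). \tag{4}$$

By (3), we have the exact polynomial identity
$$(1-L)(1-R)=1-z+X,\qquad X=\sum_{i+k>n}r_i\ell_kz^{i+k},\qquad X(1)=\alpha\beta. \tag{5}$$
Moreover $\sum_j a_jb_{n-j}=\sum_{i+k>n}(i+k-n-1)r_i\ell_k$. So the probability generating function $X/(\alpha\beta)$ has mean $n+1+h$.

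Let $\rho>1$ solve $L(\rho)=1$. By (5) and Jensen's inequality, $\rho-1=X(\rho)\ge\alpha\beta\rho^{n+1+h}$. Therefore
$$\alpha\beta\le\frac{\rho-1}{\rho^{n+1+h}}\le c(n+h). \tag{6}$$

*Proof of Theorem 3.* Take a profile with endpoint $(\alpha,\gamma(\alpha))$. Induction in $\alpha_j=\sum_i\ell_i\alpha_{j-i}$ gives $\alpha_j\le\rho^{-j}$. So if $\alpha\ge(n/(n+1))^n$, then $\rho\le\alpha^{-1/n}\le1+1/n$.

The function $(\rho-1)\rho^{-n-1}$ increases on $[1,1+1/n]$. Hence (6) gives $\beta\le1-\alpha^{1/n}$, and the sets $S^n$ show that this is sharp. The other range follows because $\gamma$ is an involution.

Now suppose $\alpha\beta=c(n)$. Then $h=0$, so $\deg L+\deg R=n+1$. After swapping, assume $\deg R\le k=\deg L$. If $k<n$, the coefficient of $z^{k+1}$ in $(1-L)(1-R)$ is at least $\ell_kr_1=\ell_k\beta_1>0$, contradicting (5). So $\deg R=1$ and $\beta=(1-\alpha)^n$. Finally, $\alpha(1-\alpha)^n=c(n)$ forces $\alpha=1/(n+1)$. ∎

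From now on $n$ is large and all series are taken modulo $z^{n+1}$. For a series $Y$ we write $Y_j$ for its coefficients and $\|Y\|=\sum_{j\le n}|Y_j|$. This norm is submultiplicative.

## 3. Estimates for boxes

We use the parameters $q=1-p$ and $\sigma=qx$, in the domain
$$\mathcal D_n=\Big\{(x,\sigma):\ \tfrac1{2n}\le\sigma\le\tfrac2n,\quad \sigma\le x(1-x),\quad x\le n^{-1/2}\Big\}.$$
Put $s=n\sigma$ and $\eta=x\log n$. On $\mathcal D_n$ we have $p\ge x$ and
$$K\le1+q^{-1}\log(1/x)=O(n\eta)=O(\sqrt n\log n).$$
In particular $p\le x^{1/n}$. Define
$$\Phi(x,\sigma)=x\,g_n(x,1-\sigma/x)\le xG_n(x).$$

Let $\theta=(p^K-px)/\sigma\in[0,1]$, and set
$$P=(1-\theta)z^K+\theta z^{K+1},\quad U=\frac1{1-z+\sigma P},\quad V=\sigma PU,\quad W=2V-V^2.$$
Then $(1-z)U=1-V$ and $1-W=(1-V)^2$. Also $g_n(x,p)=U_n-pU_{n-1}$, so
$$\Phi=\sigma U_{n-1}-xV_n. \tag{7}$$

**Lemma 6.** The following hold uniformly on $\mathcal D_n$.

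(a) The coefficients of $V$ and $W$ are $O(1/n)$. For $K<m\le n$,
$$W_m=\sigma\big((2-\sigma m)e^{-\sigma m}+O(\eta)\big).$$

(b) Let $Y\in\{V,W\}$ and $i\in\{1,2\}$. Then $(1-z)^iY$ is the sum of a polynomial of degree at most $2K+2$ and norm $O(1/n)$, and a series with coefficients $O(n^{-1-i})$.

(c) $en\Phi=1+\frac1{2n}-x-\Theta((s-1)^2)+O(\eta^2)$, where $\Theta(y)$ lies between two positive absolute multiples of $y$.

(d) For fixed $\sigma$ and $x\ge4/n$, the function $\Phi$ is continuous and piecewise smooth in $x$, with
$$\partial_x\Phi=-\sigma\big(e^{-s}+O((|s-1|+\eta)\log n)\big).$$

*Proof.* (a) For $m\ge1$ we have $U_m=U_{m-1}-V_m$ and $|V_m|\le\sigma\max_{j<m}|U_j|$. Hence $|U_m|\le(1+\sigma)^m\le e^2$, and $V_m=U_{m-1}-U_m=O(1/n)$.

It follows that $U_m=1+O(\eta)$ for $m\le K$, and $V_m=\sigma U_{m-1}+O(\eta/n)$ for $m>K$. Solving the recurrence gives
$$U_m=e^{-\sigma m}+O(\eta)\quad(m\le n),\qquad V_m=\sigma(e^{-\sigma m}+O(\eta))\quad(K<m\le n). \tag{8}$$
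Convolving $V$ with itself gives (a).

(b) A fixed polynomial in $V$ without constant term has coefficients $O(1/n)$. Now use the identities
$$(1-z)V=\sigma P(1-V),\qquad (1-z)^2V=\sigma P(1-z)-\sigma^2P^2(1-V),$$
$$(1-z)W=\sigma P(1-V)(2-V),\qquad (1-z)^2W=2\sigma P(1-z)-\sigma^2P^2(1-V)(3-V).$$

(c) Fix $\sigma$, and regard $P$ as a continuous, piecewise linear function of $\kappa=K+\theta$. The estimates above remain valid when $\kappa$ is decreased to any value at least $1$. We have
$$\partial_\kappa U=\sigma z^KU(1-V),\qquad\partial_\kappa V=-\sigma z^K(1-W).$$
By (8), $(U(1-V))_m=(1-\sigma m)e^{-\sigma m}+O(\eta)$. Thus
$$\partial_\kappa U_{n-1}=O(\sigma(|s-1|+\eta)),\qquad\partial_\kappa V_n=O(\sigma^2). \tag{9}$$
At $\kappa=1$ we have $U_{n-1}=(1-\sigma)^{n-1}$. Integrating (9) and using (7) and (8), we get
$$\Phi=\sigma(1-\sigma)^{n-1}\big(1-x+O(\eta|s-1|+\eta^2)\big).$$

As a function of $s\in[1/2,2]$, the logarithm of $\sigma(1-\sigma)^{n-1}$ is maximal at $s=1$ and has second derivative $-\Theta(1)$. So $\sigma(1-\sigma)^{n-1}=c(n-1)(1-\Theta((s-1)^2))$. Also $en\,c(n-1)=1+\frac1{2n}+O(n^{-2})$. The term $\eta|s-1|$ is absorbed using the AM–GM inequality.

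(d) For fixed $\sigma$, the parameter $\kappa$ is continuous and piecewise smooth in $x$. Since $p\ge1/2$, we have $p^{K-1}\le2x$, and
$$\frac{d\kappa}{dx}=\frac{Kp^{K-1}}{x^2}-\frac1\sigma=O(n\log n).$$
Differentiate (7) and apply (8) and (9). ∎

Taking $\sigma=n/(n+1)^2$ in (c) gives
$$en\,xG_n(x)\ge1+\frac1{2n}-x-O(x^2\log^2n)\qquad\Big(\frac1{n+1}\le x\le n^{-1/2}\Big). \tag{10}$$
The error term is $o(x)$ throughout this range.

## 4. Comparing a profile with a box

**Lemma 7.** For every profile there is $p\in[\alpha,\alpha^{1/n}]$ such that, with $\tilde\alpha_j=\max(p^j,\alpha)$, the numbers
$$D_k=\sum_{j\le k}(\tilde\alpha_j-\alpha_j)\qquad(0\le k\le n)$$
are nonnegative and $D_n=0$. With $q=1-p$ and $d=\sum_kD_k$, we have
$$qM=1+O(\sqrt\alpha),\qquad MJ=q^{-2}(1+O(\sqrt\alpha))+d. \tag{11}$$

*Proof.* We first show that, for any $p>0$,
$$\alpha_m\le p^m\quad\Longrightarrow\quad\sum_{j\le k}\alpha_j\le\sum_{j\le k}p^j\ \text{ for all }k\le m. \tag{12}$$

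Put $f_j=\log(p^j/\alpha_j)$ and $\Lambda_k=\sum_{j\le k}f_j$. By (4), $f$ is subadditive, so $2\Lambda_{k-1}\ge(k-1)f_k$. Since $f_m\ge0$, this gives $\Lambda_m\ge0$.

If $\Lambda_k\ge0$, then $\Lambda_{k-1}\ge0$. This is immediate when $f_k\le0$, and follows from the preceding inequality when $f_k>0$. So $\Lambda_k\ge0$ for all $k\le m$. Now $p^j-\alpha_j\ge\alpha_jf_j$, and summation by parts gives
$$\sum_{j\le k}\alpha_jf_j=\alpha_k\Lambda_k+\sum_{j<k}r_{j+1}\Lambda_j\ge0.$$
This proves (12).

For $p=\alpha$ we have $D_n\le0$. For $p=\alpha^{1/n}$ we have $D_n\ge0$ by (12). Choose $p$ with $D_n=0$, and let $m$ be the largest index with $\alpha_m\le p^m$. For $k\le m$, (12) gives $D_k\ge0$. For $j>m$ we have $\alpha_j\ge\tilde\alpha_j$, so $D_k=\sum_{j>k}(\alpha_j-\tilde\alpha_j)\ge0$ for $k>m$ too.

Finally, $\tilde\alpha_j-\alpha=p^j-\min(p^j,\alpha)$, and this vanishes for $j\ge n$. Since $D_n=0$,
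$$M=\sum_{j\ge0}(\tilde\alpha_j-\alpha),\qquad MJ-d=\sum_{j\ge0}(j+1)(\tilde\alpha_j-\alpha).$$
The bound $\min(p^j,\alpha)\le\sqrt\alpha\,p^{j/2}$ now gives (11). ∎

If $d=0$, then $\alpha_j=\tilde\alpha_j$ for all $j$, and $\beta=g_n(\alpha,p)$.

## 5. Stability

We now consider sequences of profiles with $n\to\infty$. Asymptotic notation refers to the sequence.

**Lemma 8.** Suppose $en\alpha\beta\to1$. After passing to a subsequence and possibly swapping, we have
$$\frac{\alpha_{\lfloor tn\rfloor}}\alpha\to1,\qquad\frac{\beta_{\lfloor tn\rfloor}}\beta\to e^{1-t}\quad(0<t\le1),\qquad M\sim\alpha n. \tag{13}$$

*Proof.* Consider the measures
$$\frac1{n\alpha}\sum_j\alpha_j\delta_{j/n},\qquad\frac1{n\beta}\sum_j\beta_j\delta_{j/n}.$$
By (2) with $m=n$, each has mass at most $1/(n\alpha\beta)=O(1)$. By Helly's selection theorem, along a subsequence they converge weakly to
$$\omega_A\delta_0+\varphi(t)\,dt,\qquad\omega_B\delta_0+\psi(t)\,dt.$$
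Here $\varphi,\psi\ge1$ are nonincreasing, right-continuous and integrable on $(0,1)$. At their continuity points they are the limits of the two ratios in (13).

By (2), the convolution of the limit measures equals $e\,dt$ on $[0,1)$. Therefore
$$\omega_A\omega_B=0,\qquad\omega_A\psi+\omega_B\varphi+\varphi*\psi=e\quad\text{a.e. on }(0,1). \tag{14}$$

Put $u=\varphi-1$ and $v=\psi-1$. Let $t_A,t_B$ be the right endpoints of their supports, taken to be $0$ for the zero function. By (6), $h=o(n)$. Fatou's lemma then gives $\int_0^1u(t)v(1-t)\,dt=0$, so $t_A+t_B\le1$.

Suppose both are positive, say $0<t_A\le t_B<1$. Write $u(t)=\nu_A((t,1))$ and $v(t)=\nu_B((t,1))$ with positive measures $\nu_A,\nu_B$ on $(0,1)$. For $t_B<t<1$,
$$(\varphi*\psi)(t)=t+\int u+\int v+(u*v)(t),\qquad (u*v)(t)=\iint(y+y'-t)_+\,d\nu_A(y)\,d\nu_B(y').$$
By (14), $u*v$ is affine with slope $-1$ on this interval. The nonzero slope forces $t_A+t_B=1$. Since $u*v$ is affine, no $y\in\operatorname{supp}\nu_A$ and $y'\in\operatorname{supp}\nu_B$ satisfy $t_B<y+y'<1$.

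Taking $y'=t_B$ shows that $\nu_A$ is a single atom at $t_A$. Taking $y=t_A$ shows that $t_B$ is isolated in $\operatorname{supp}\nu_B$. So $\varphi$ is bounded, and both $\varphi$ and $\psi$ have a downward jump in $(0,1)$. Since $\varphi$ is bounded, $\varphi*\psi$ is continuous and tends to $0$ at $0$. The jumps force $\omega_A=\omega_B=0$ in (14), and then (14) fails near $0$.

After swapping we may therefore assume $\varphi=1$. Then (14) reads
$$\omega_A\psi(t)+\omega_B+\int_0^t\psi=e.$$
Since $\psi\ge1$, we must have $\omega_A>0$. Hence $\omega_B=0$ and $\psi(t)=\omega_A^{-1}e^{1-t/\omega_A}$. We have $ye^{1-y}<1$ for $y\ne1$, so $\psi(1-)\ge1$ forces $\omega_A=1$. This gives both limits in (13), and $M/(\alpha n)\to\omega_A=1$. ∎

**Lemma 9.** If $en\alpha\beta\to1$ and (13) holds, then $h+1\ge(1-o(1))J$.

*Proof.* For fixed $\epsilon>0$,
$$MJ\le(\epsilon n+1)M+(n+1)^2a_{\lfloor\epsilon n\rfloor},$$
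and $a_{\lfloor\epsilon n\rfloor}=o(M/n)$. Hence $1\le J=o(n)$.

Put $\Sigma_k=\sum_{i<k}\beta_i$ and $k_0=\lceil2J\rceil$. Markov's inequality gives $\sum_{j<k_0}\alpha_j\ge M/2$. Summing (2) over $m<2k_0$ then gives $\Sigma_{k_0}\le4k_0/M$. By monotonicity of $(\beta_i)$,
$$\Sigma_k\le\lceil k/k_0\rceil\Sigma_{k_0}=O((k+J)/M). \tag{15}$$

Let $N=\lfloor n/4\rfloor$. Apply (5) to the profile truncated at $N$, obtaining
$$(1-L^*)(1-R^*)=1-z+X^*.$$
The polynomial $X^*$ has nonnegative coefficients, supported in $(N,2N]$, with sum $\alpha_N\beta_N$. Put $Q=(R-R^*)\mathsf B$, which also has nonnegative coefficients. Multiplying by $\mathsf B$ gives
$$(1-L^*)(1+Q)=1-L+X^*\mathsf B.$$
So for $2N\le m\le n$,
$$\ell_m\ge\lambda-((1-L^*)Q)_m,\qquad\text{where }\ \lambda=\alpha_N\beta_N\beta_{n-N}\sim e\alpha\beta^2\sim\beta/n.$$

Sum this over $n-j<m\le n-i$, where $0\le i\le j\le N$. The series $(1-L^*)/(1-z)$ has the nonincreasing coefficients $\beta_{\min(k,N)}$. So the subtracted terms telescope to at most $\sum_{k<j-i}\beta_kQ_{n-i-k}$. Therefore
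$$b_{n-j}\ge(j-i)\lambda-\sum_{k<j}\beta_kQ_{n-i-k}. \tag{16}$$
This also holds trivially for $j<i\le N$.

Fix $\delta\in(0,1)$ and average (16) over $0\le i<I=\lceil\delta J\rceil$. The coefficients of $R-R^*$ sum to $a_N$, so any $I$ consecutive coefficients of $Q$ sum to at most $a_N\Sigma_I$. Using (15),
$$b_{n-j}\ge(j-\delta J)\lambda-\frac{a_N\Sigma_j\Sigma_I}{I}\ge(j-\delta J)\lambda-O_\delta\Big(\frac{a_N(j+J)}{M^2}\Big).$$
By (13), $a_N/M^2=o(1/(\alpha n^2))=o(\beta/n)$. Hence, uniformly for $j\le N$,
$$b_{n-j}\ge\frac\beta n\big((1-o(1))j-(\delta+o(1))J\big). \tag{17}$$
For $j>N$, (17) follows directly from (13), monotonicity and $e^t-1\ge t$.

Multiply (17) by $a_j/(\alpha\beta)$ and sum over $j$. Since $M\sim\alpha n$,
$$h\ge(1-o(1))(J-1)-(\delta+o(1))J.$$
As $\delta$ was arbitrary, the lemma follows. ∎

## 6. Local optimality of boxes

Call a sequence of profiles *tight* if $\alpha\le n^{-1/2}$ and $M\sim J\sim\alpha n$. For such a sequence, take $p,q,d$ from Lemma 7, and put
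$$\sigma=q\alpha,\qquad\tau=q^2d/n.$$
By (11), $n\sigma\to1$ and $q^2d\to0$. So eventually $(\alpha,\sigma)\in\mathcal D_n$, $q^2\ge1/(4n)$ and $d\le4n^2\tau$.

**Proposition 10.** For a tight sequence, $r_n=O(d/n^2)$, and eventually
$$\beta\le g_n(\alpha,p)+r_n-\tau/4.$$

*Proof.* Use the notation of §3 with $x=\alpha$. Tildes refer to the box sequence $\tilde\alpha_j$, so
$$1-\tilde R=(1-z)\tilde{\mathsf A},\qquad\tilde{\mathsf B}=1/(1-\tilde R)=(1-pz)U.$$
Put $D=\sum D_kz^k$. Then
$$E:=(1-z)D=\tilde{\mathsf A}-\mathsf A,\qquad(1-z)^2D=R-\tilde R.$$
The case $d=0$ is immediate, so assume $d>0$.

**Step 1: $q\|E\|\to0$ and $\|R-\tilde R\|\to0$.**

For each integer $k\ge1$,
$$kE=(1-z^k)D+\sum_{i<k}(1-z^i)E.$$
Since $\|(1-z)E\|\le2$, this gives $\|E\|\le2d/k+k-1$. Taking $k=\lceil\sqrt d\rceil$ gives $\|E\|\le3\sqrt d=o(1/q)$.

The sequence $\tilde\alpha_j$ drops by at most $q$ per step, and $\alpha_j$ is nonincreasing. So $E_{j+i}\ge E_j-iq$. As $E_n=0$, it follows that $\|E\|\ge E_j^2/(2q)$ whenever $E_j>0$. Hence
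$$\varepsilon:=\max\{q\|E\|,\ \max_jE_j\}\to0.$$

From (2), (3) and monotonicity, for $i\ge1$,
$$1-\alpha_i\ge\beta_i\sum_{k<i}\alpha_k,\qquad\beta_i=\sum_{k\le i}r_k\beta_{i-k}\ge r_i+\beta_i(1-\alpha_{i-1}).$$
Fix $\delta\in(0,1)$. For $\delta/q\le i\le1/(\delta q)$ we have $1-p^i\ge1-e^{-\delta}$, so these inequalities give
$$\beta_i\le q\,\frac{1-p^i+\varepsilon}{1-p^i-\varepsilon}=(1+o(1))q,\qquad r_i\le\beta_i\alpha_{i-1}\le q\alpha_{i-1}+o(q).$$
Also $\tilde r_i\ge q\tilde\alpha_{i-1}-q\alpha$. Thus the sum of $(r_i-\tilde r_i)_+$ over this range is $o(1)$.

Outside this range,
$$\sum_{i<\delta/q}r_i\le\delta+\varepsilon,\qquad\sum_{i>1/(\delta q)}r_i\le\delta qM=\delta+o(1),$$
where the second bound uses $a_j\le M/(j+1)$. Since $R(1)=\tilde R(1)$, we get $\|R-\tilde R\|\le4\delta+o(1)$. As $\delta$ was arbitrary, Step 1 follows.

**Step 2: tail bounds.**

For $k\ge K$ we have $D_k=\sum_{i>k}a_i$, which is nonincreasing in $k$. So for $j\ge K$,
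$$d\ge(j-K)D_j,\qquad d\ge(j-K)^2a_j/2.$$
Recall that $K=O(\sqrt n\log n)$. For $n^{2/3}/2\le j\le n$ we obtain
$$D_j=O(d/j),\qquad|E_j|=a_j=O(d/j^2),\qquad(R-\tilde R)_j=r_j\le a_{j-1}=O(d/j^2). \tag{18}$$
This includes the claimed bound on $r_n$. It also gives
$$D_{n-m}=O(Kd/n^2)\qquad(0\le m\le2K+2). \tag{19}$$

**Step 3: expansion around the box.**

Put $F=\tilde{\mathsf B}(R-\tilde R)$ and $H=\tilde{\mathsf B}F$. Then $1-R=(1-\tilde R)(1-F)$ and $F_0=0$. Hence $\mathsf B=\tilde{\mathsf B}/(1-F)$, and
$$\beta=g_n(\alpha,p)+H_n+\sum_{k\ge1}(HF^k)_n. \tag{20}$$
Since $(1-z)\tilde{\mathsf B}=(p(1-z)+q)(1-V)$,
$$F=(1-V)\big(p(1-z)^2D+q(1-z)D\big),$$
$$H=(1-W)\big(p^2(1-z)^2D+2pq(1-z)D+q^2D\big).$$
By Step 1, Lemma 6(a) and $q^2d\to0$, we have $\zeta:=\max(\|F\|,\|H\|)\to0$.

For $Y\in\{V,W\}$, $i\in\{1,2\}$ and $j\ge n^{2/3}$, Lemma 6(b) gives
$$(Y(1-z)^iD)_j=O\big(dn^{-1-i}+n^{-1}D_{j-2K-2}\big). \tag{21}$$
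By (18) this is $O(d/j^2)$. Also $q^2(WD)_j=O(\tau)$. Using (18) again and $d\le4n^2\tau$, we get $|F_j|+|H_j|=O(\tau(n/j)^2)$ for $j\ge n^{2/3}$.

For smaller $j$ we use the trivial bound $O(d)=O(n^2\tau)$. In both cases,
$$|F_j|+|H_j|=O(\tau(n/j)^6)\qquad(1\le j\le n).$$
In each term of the convolution $(HF^k)_n$, one of the $k+1$ indices is at least $n/(k+1)$. Therefore
$$\sum_{k\ge1}|(HF^k)_n|=O\Big(\tau\sum_{k\ge1}(k+1)^7\zeta^k\Big)=o(\tau). \tag{22}$$

**Step 4: the linear term.**

We have $D_n=E_n=\tilde r_n=0$. By (19) and (21),
$$H_n=p^2r_n-q^2(WD)_n+O(qd/n^2+Kd/n^3).$$
The error is $O(\tau/(qn)+\tau K/n)=o(\tau)$.

Since $n\sigma\to1$, Lemma 6(a) gives $W_m\ge(e^{-1}-o(1))/n$ for $K<m\le n$. For $m\le K$ we have $W_m=O(1/n)$, and $\sum_{m\le K}D_{n-m}=o(d)$ by (19). All $D_k$ are nonnegative by Lemma 7, so
$$q^2(WD)_n\ge(e^{-1}-o(1))\tau.$$
Together with (20) and (22), this proves the proposition. ∎

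## 7. Proofs of Theorems 1 and 2

**Proposition 11.** For all sufficiently large $n$ the following holds. Suppose a profile satisfies
$$x:=\min(\alpha,\beta)\ge\frac1{n+1},\qquad\alpha\beta\ge xG_n(x).$$
Then, after possibly swapping, $\alpha=x$ and $\alpha_j=\max(p^j,x)$ for all $j$, where $p=1-\sigma/x$ and $(x,\sigma)\in\mathcal D_n$. In particular, $\alpha\beta=\Phi(x,\sigma)=xG_n(x)$.

*Proof.* Suppose there is a sequence of counterexamples with $n\to\infty$. By (6), $x\le(en)^{-1/2}$. By (6) and (10),
$$1+\frac1{2n}-x-o(x)\le en\alpha\beta\le\frac{n(1+O(n^{-2}))}{n+h+1/2}.$$
Thus $en\alpha\beta\to1$ and $h+1\le(1+o(1))nx$.

Pass to a subsequence and swap as in Lemma 8. Swapping does not change $h$ or $x$. By Lemmas 8 and 9,
$$M\sim\alpha n,\qquad J\le(1+o(1))nx.$$
Since $a_i\le1$, we have $MJ\ge\sum_ja_j\sum_{i\le j}a_i\ge M^2/2$. So $\alpha=O(x)$, and in particular $\alpha\to0$. Now (11) gives $J\ge(1-o(1))M$. As $x\le\alpha$, we conclude that $\alpha\sim x$ and that the sequence is tight.

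After passing to a further subsequence, one of two cases holds.

**Case 1: $n\alpha^2\to0$.** Then $\beta/\alpha\to\infty$, so $\alpha=x$. Also $r_n=O(d/n^2)=O(n\alpha^2\tau)$. Proposition 10 gives, eventually,
$$G_n(x)\le\beta\le g_n(x,p)-\tau/5.$$
So $d=0$, and the profile is not a counterexample.

**Case 2: $\alpha\asymp n^{-1/2}$.** Put $r=r_n$. Since $d=o(M^2)=o(n)$, we have $r=o(1/n)$. Change only the last entries of the profile, to
$$\alpha'=\alpha+r=\alpha_{n-1},\qquad\beta'=\beta-r.$$
This preserves (2), monotonicity and positivity. The new profile has $r'_n=0$. It is still tight, because
$$M'=M-nr\sim M,\qquad M'J'=MJ-r\,n(n+1)/2\sim MJ.$$

Let $\sigma'$ and $d'$ be its parameters. Proposition 10 gives
$$\alpha'\beta'\le\Phi(\alpha',\sigma'),\quad\text{with equality only if }d'=0. \tag{23}$$
Since $\alpha\beta=\alpha'\beta'+r(\alpha'-\beta)$ and $\beta\ge x$,
$$xG_n(x)\le\alpha\beta\le\Phi(\alpha',\sigma')+r(\alpha'-x). \tag{24}$$

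By (10) and (24), $en\Phi(\alpha',\sigma')\ge1-O(n^{-1/2})$. Lemma 6(c) then gives $|n\sigma'-1|=O(n^{-1/4})$. The segment $[x,\alpha']\times\{\sigma'\}$ lies in $\mathcal D_n$, and Lemma 6(d) gives $\partial_x\Phi\le-1/(3n)$ along it. So
$$\Phi(\alpha',\sigma')\le\Phi(x,\sigma')-\frac{\alpha'-x}{3n}\le xG_n(x)-\frac{\alpha'-x}{3n}.$$

Since $r=o(1/n)$, comparison with (24) forces $\alpha'=x$. Thus $\alpha=x$, $r=0$, and equality holds in (23). So $d'=0$, and again the profile is not a counterexample. ∎

*Proof of Theorem 1.* Let $x_n$ be the fixed point of the decreasing involution $\gamma$, and let $x\le x_n$. We show that $\gamma(x)=G_n(x)$. Lemma 5 gives $G_n\le\gamma$.

If $x\le1/(n+1)$, then $G_n(x)\ge g_n(x,x)=(1-x)^n=\gamma(x)$ by Theorem 3. Otherwise, apply Proposition 11 to a profile with endpoint $(x,\gamma(x))$, which exists by Lemma 4. This gives $\gamma(x)=G_n(x)$.

For $x>x_n$ we have $G_n(x)\le\gamma(x)<x$. So $x_n$ is the only fixed point of $G_n$. The remaining assertions follow because $\gamma$ is a decreasing involution. ∎

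*Proof of Theorem 2.* We may assume $n$ is large. In the stated range, $x=\min(\alpha,\gamma(\alpha))\ge1/(n+1)$ by Theorem 3. Proposition 11 gives
$$\alpha\gamma(\alpha)=xG_n(x)=\Phi(x,\sigma)$$
for some $(x,\sigma)\in\mathcal D_n$. Lemma 6(c) bounds this from above and (10) bounds it from below. Hence
$$en\alpha\gamma(\alpha)=1+\frac1{2n}-x+O(x^2\log^2n).$$
In particular $\gamma(\alpha)=(1+O(x))/(en\alpha)$, so $x=\xi+O(\xi^2)$. This proves the formula. Setting $\alpha=\gamma(\alpha)=x_n$ gives the expansion of $x_n$. ∎
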